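# A short proof of Ringel's theorem on the finitistic dimension of a Nakayama algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel proved that the finitistic dimensions and delooping levels of a Nakayama algebra and its opposite all equal $\max_S\min\{\operatorname{pd}S,\operatorname{pd}IS\}$. He refined this symmetry to a permutation of the simple modules. We derive both results by computing one restriction map, $\operatorname{Ext}^i(IT,X)\to\operatorname{Ext}^i(T,X)$, in two ways. The proof uses only textbook homological algebra. It needs no resolution quivers, coverings, coordinates or induction on the algebra, and it treats linear and cyclic algebras together.

## 1. The theorem

Let $A$ be a Nakayama algebra, that is, an artin algebra whose indecomposable modules are uniserial. Modules are finitely generated left modules unless stated otherwise. Write $PM$ and $IM$ for the projective cover and injective envelope of $M$, and put
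$$\Omega M=\ker(PM\to M),\qquad \Sigma M=IM/M .$$

The supremum of the finite projective dimensions of modules is $\operatorname{finpro}A$. The supremum of the finite injective dimensions is $\operatorname{fininj}A=\operatorname{finpro}A^{\rm op}$. Allowing infinitely generated modules gives $\operatorname{Finpro}A$ and $\operatorname{Fininj}A$.

The *delooping level* $\operatorname{del}T$ of a simple module $T$, introduced by Gélinas [Ge], is the least $k\ge0$ such that $\Omega^kT$ is a direct summand of $Q\oplus\Omega^{k+1}M$ for some module $M$ and some projective $Q$. The *desuspending level* $\operatorname{des}T$ is defined dually. Their maxima over the simple modules are $\operatorname{del}A$ and $\operatorname{des}A=\operatorname{del}A^{\rm op}$.

For simple modules $T$ and $S$, put
$$e(T)=\min\{\operatorname{pd}T,\operatorname{pd}IT\},\qquad e^*(S)=\min\{\operatorname{id}S,\operatorname{id}PS\}.$$
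When these numbers are finite, define
$$NT=\begin{cases}IT&e(T)\text{ even},\\ T&e(T)\text{ odd},\end{cases}\qquad
N^*S=\begin{cases}PS&e^*(S)\text{ even},\\ S&e^*(S)\text{ odd},\end{cases}$$
$$h(T)=\operatorname{top}\Omega^{e(T)}NT,\qquad h^*(S)=\operatorname{soc}\Sigma^{e^*(S)}N^*S .$$

**Theorem.** *Let $A$ be a Nakayama algebra.*

**(a)** *The numbers $e(T)$ and $e^*(T)$ are finite for every simple module $T$.*

**(b)** *The maps $h$ and $h^*$ are mutually inverse permutations of the isomorphism classes of simple modules. If $S=h(T)$ and $z=e(T)$, then*
$$e^*(S)=z,\qquad \Omega^zNT\cong PS,\qquad \Sigma^zN^*S\cong IT .$$

**(c)** *For every simple module $T$, we have $\operatorname{del}T=e(T)$ and $\operatorname{des}T=e^*(T)$.*

**(d)** *The following eight numbers are equal:*
$$\operatorname{finpro}A,\quad \operatorname{fininj}A,\quad \operatorname{Finpro}A,\quad \operatorname{Fininj}A,\quad \operatorname{del}A,\quad \operatorname{des}A,\quad \max_T e(T),\quad \max_S e^*(S).$$

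### Previous proofs

Sen [S1] proved $\operatorname{finpro}A=\operatorname{fininj}A$ using syzygy filtrations. Parts (a), (b) and (d) are the main results of Ringel [R]. His proof has two separate halves.

* For (a), he studies paths and cycles of Gustafson's function [Gu] on the simple modules, using several results of Madsen [M] on modules of odd projective dimension [R, §3]. Part (d) then follows from general bounds on the delooping level [R, §2].
* For (b), he introduces interval coordinates for a linear Nakayama algebra and tracks cosyzygies through a family of regions in the Auslander–Reiten quiver. He then passes to the infinite linear quiver and reaches cyclic algebras by covering theory [R, §5].

Sen [S2] gave another proof of $\operatorname{finpro}A=\operatorname{del}A$, by induction along syzygy filtered algebras. It relies on [S1] and on results about the $\varphi$-dimension, and it does not treat $e$ or $h$.

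Klász, Kleinau and Marczinzik [KKM], building on Ringel's theorem, proved (c), which answers a question in [R, 3.9]. For linear Nakayama algebras they also identified $h$ with the Coxeter permutation. The recent paper [GH+] computes the finitistic dimension from a coresolution forest, quoting left–right symmetry from Sen.

### What is new

The contribution of this note is the proof. Proposition 3 exhibits $IT$ as an $i$-th cosyzygy of an explicit module for **every** $i\le e(T)$, without assuming that $e(T)$ is finite. This one statement replaces both halves of Ringel's argument:

* For odd $i$ the explicit module is simple. There are only finitely many simple modules, so $e(T)$ is finite.
* For $i=e(T)$ the statement recovers $T$ from $h(T)$, so $h$ is a permutation.

We also obtain a self-dual description of $e$ and $h$ with no parity distinction (Corollary 4), which I have not found in the literature. No result of the papers above is assumed. Elementary steps taken from them are credited and proved in full.

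## 2. Standard facts

We use the following textbook facts; see [ARS] for background. Throughout, "dually" means by reversing arrows.

**(F1)** Submodules and quotients of uniserial modules are uniserial, where we count $0$ as uniserial. A nonzero uniserial module has simple top and socle. Its projective cover and injective envelope are therefore indecomposable, hence uniserial. So $\Omega$ and $\Sigma$ preserve uniserial modules.

**(F2)** Let $i\ge1$. Computed from the minimal projective resolution of $M$, the group $\operatorname{Ext}^i(M,X)$ is $\operatorname{Hom}(\Omega^iM,X)$ modulo the maps that extend to $P\Omega^{i-1}M$. A map $M'\to M$ acts on it by composition with an induced map $\Omega^iM'\to\Omega^iM$.

**(F3)** Let $i\ge0$. By minimality of the resolutions, for $S$ simple,
$$\operatorname{Ext}^i(M,S)\cong\operatorname{Hom}(\Omega^iM,S),\qquad \operatorname{Ext}^i(S,M)\cong\operatorname{Hom}(S,\Sigma^iM).$$
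For the same reason, $\operatorname{Ext}^i(M,\Omega^iM)\ne0$ whenever $\Omega^iM\neq0$, that is, whenever $\operatorname{pd}M\ge i$.

## 3. The key proposition

The first lemma is the familiar alternation of monomorphisms and epimorphisms under $\Omega$. It appears in coordinates in [R, 5.1(1)].

**Lemma 1.** *Let $u:X\to Y$ be a map between nonzero uniserial modules. Let $p:PX\to PY$ lift $u$, and let $u':\Omega X\to\Omega Y$ be the restriction of $p$.*

1. *If $u$ is injective, then $u'$ is surjective.*
2. *If $u$ is surjective, then $p$ is an isomorphism and $u'$ is injective.*

*Proof.* (1) Since $u\ne0$, the image of $p$ is not contained in $\Omega Y$. As $PY$ is uniserial, this image contains $\Omega Y$. Since $u$ is injective, $p^{-1}(\Omega Y)=\Omega X$. Hence $p(\Omega X)=\Omega Y$.

(2) The map $p$ is surjective because $PY\to Y$ is a projective cover. Thus $p$ splits, and it is an isomorphism because $PX$ is indecomposable. ∎

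**Lemma 2.** *Let $T$ be simple and $X$ uniserial. If the restriction map $\operatorname{Ext}^i(IT,X)\to\operatorname{Ext}^i(T,X)$ is nonzero, then $\Sigma^iX\cong IT$.*

*Proof.* Compute both groups from the minimal injective coresolution of $X$. A class with nonzero restriction is represented by a map $IT\to\Sigma^iX$ that is nonzero on $T=\operatorname{soc}IT$. This map is a monomorphism, and it splits because $IT$ is injective. As $\Sigma^iX$ is uniserial, it is an isomorphism. ∎

Now fix a simple module $T$. Lift the inclusion $u_0:T\to IT$ to the minimal projective resolutions, obtaining maps
$$u_i:\Omega^iT\longrightarrow\Omega^iIT .$$
For $i\le e(T)$, both modules are nonzero and uniserial. Lemma 1 and induction show that, for $0\le i\le e(T)+1$,
$$u_i\text{ is injective if } i \text{ is even, and surjective if } i \text{ is odd.}\tag{$*$}$$
Here and in the next proposition, $i$ is an integer and $e(T)=\infty$ is allowed.

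**Proposition 3.** *For $0\le i\le e(T)$, put*
$$X_i=\begin{cases}\Omega^iIT& i\text{ even},\\ \operatorname{top}\Omega^iIT& i\text{ odd}.\end{cases}$$
*Then $\Sigma^iX_i\cong IT$. In particular, $\operatorname{id}X_i=i$.*

*Proof.* The case $i=0$ is trivial. Let $i\ge1$, and let $q:\Omega^iIT\to X_i$ be the identity or the projection onto the top, respectively. The class of $q$ in $\operatorname{Ext}^i(IT,X_i)$ restricts to the class of $qu_i$ in $\operatorname{Ext}^i(T,X_i)$. By Lemma 2 and (F2), it suffices to show that
$$qu_i:\Omega^iT\to X_i\quad\text{does not extend to}\quad Q=P\Omega^{i-1}T .$$

Let $i$ be odd. By $(*)$, the map $qu_i$ is surjective, hence nonzero. But every map from $Q$ to the simple module $X_i$ vanishes on $\Omega^iT\subseteq\operatorname{rad}Q$.

Let $i$ be even. By $(*)$, the map $qu_i=u_i$ is injective. Its domain is a nonzero submodule of the uniserial module $Q$, so it contains $\operatorname{soc}Q$. Any extension $Q\to X_i$ would therefore be injective. But $X_i$ is a proper submodule of $P\Omega^{i-1}IT$, which is isomorphic to $Q$ by Lemma 1(2) applied to $u_{i-1}$. So $X_i$ has smaller length than $Q$, and there is no extension. ∎

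## 4. Proof of the theorem

### Parts (a) and (b)

The modules $X_i$ with $i$ odd and $i\le e(T)$ are simple, and their injective dimensions are pairwise different. There are only finitely many simple modules up to isomorphism, so $z=e(T)$ is finite.

Put $S=\operatorname{top}\Omega^zIT$. By the definition of $z$, at least one of $\Omega^{z+1}T$ and $\Omega^{z+1}IT$ is zero.

*Suppose $z$ is even.* Then $u_{z+1}$ is surjective, so $\Omega^{z+1}IT=0$. Thus $\Omega^zIT$ is projective, and $X_z=\Omega^zIT\cong PS$. Proposition 3 gives
$$\Sigma^zPS\cong IT,\qquad \operatorname{id}PS=z .$$
Also $\operatorname{id}S\ge z$, since $\operatorname{Ext}^z(IT,S)\neq0$ by (F3).

*Suppose $z$ is odd.* Then $u_{z+1}$ is injective, so $\Omega^{z+1}T=0$. Thus $\Omega^zT$ is indecomposable projective. It maps onto $\Omega^zIT$ by $u_z$, so $\Omega^zT\cong PS$. Here $X_z=S$, and Proposition 3 gives
$$\Sigma^zS\cong IT,\qquad \operatorname{id}S=z .$$
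Also $\operatorname{id}PS\ge z$, since $\operatorname{Ext}^z(T,PS)\cong\operatorname{Ext}^z(T,\Omega^zT)\ne0$ by (F3).

(The two lower bounds are obtained as in [R, 5.1(6)].)

In both cases we have the two isomorphisms in (b), together with
$$h(T)=S,\qquad e^*(S)=z,\qquad h^*(S)=\operatorname{soc}IT=T .$$
So $h$ is an injective map from a finite set to itself, hence a permutation. Every simple module therefore occurs as $S$ for some $T$. It follows that $e^*$ is always finite and that $h^*=h^{-1}$.

### Part (c)

Keep $z=e(T)$. The upper bound uses the argument of [R, 2.3], and the lower bound uses that of Gélinas (see [R, 2.2]).

The module $Y=NT$ contains $T$ and has projective dimension $z$. The horseshoe lemma gives an exact sequence
$$0\to\Omega^zT\to E\to\Omega^z(Y/T)\to0,$$
where $E$ is the $z$-th syzygy in some projective resolution of $Y$. So $E$ is projective, and $\Omega^zT$ is the direct sum of $\Omega^{z+1}(Y/T)$ and a projective module. Hence $\operatorname{del}T\le z$.

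Suppose that $k<z$ and that $\Omega^kT$ is a summand of $Q\oplus\Omega^{k+1}M$ with $Q$ projective. Then $\operatorname{Ext}^z(T,X_z)\cong\operatorname{Ext}^{z-k}(\Omega^kT,X_z)$ is a summand of
$$\operatorname{Ext}^{z-k}(\Omega^{k+1}M,X_z)\cong\operatorname{Ext}^{z+1}(M,X_z)=0 .$$
But $\operatorname{Ext}^z(T,X_z)\cong\operatorname{Hom}(T,IT)\ne0$ by (F3) and Proposition 3. This contradiction shows $\operatorname{del}T=e(T)$. Dually, $\operatorname{des}T=e^*(T)$.

### Part (d)

By (b) and (c), the numbers $\max e$, $\max e^*$, $\operatorname{del}A$ and $\operatorname{des}A$ have a common finite value $m$. Each $e(T)$ is the projective dimension of a finitely generated module, so
$$m\le\operatorname{finpro}A\le\operatorname{Finpro}A .$$

Conversely, let $X\neq0$ be any module, not necessarily finitely generated, with $\operatorname{pd}X=d<\infty$. Since $A$ is artinian, arbitrary modules have minimal resolutions, and nonzero modules have nonzero top and socle. Choose a simple quotient $S$ of $\Omega^dX$. Then $\operatorname{Ext}^d(X,S)\ne0$, as in (F3). The functor $\operatorname{Ext}^d(X,-)$ is right exact, so also $\operatorname{Ext}^d(X,PS)\neq0$. Therefore
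$$d\le\min\{\operatorname{id}S,\operatorname{id}PS\}=e^*(S)\le m .$$
Thus $\operatorname{finpro}A=\operatorname{Finpro}A=m$. Dually, $\operatorname{fininj}A=\operatorname{Fininj}A=m$. ∎

## 5. Complements

**Ringel's other formulations.** These follow at once.

* By (b), either $\operatorname{pd}T$ is finite and odd, or $\operatorname{pd}IT$ is finite and even. This is [R, Theorem 3.6].
* For each simple $T$, let $M_T\in\{T,IT\}$ have finite projective dimension. Then $e(T)\le\operatorname{pd}M_T\le m$, so $\max_T\operatorname{pd}M_T=m$. Together with its dual and (d), this is [R, 3.7(2)].
* The hypotheses of [R, Theorem 4.1] say that $e(T)=z$ and $h(T)=S$. Its conclusions are $\Sigma^zN^*S\cong IT$ and $e^*(S)=z$, which are in (b).

**A self-dual description of the permutation.** The following consequence of Proposition 3 is not needed for the theorem.

**Corollary 4.** *Let $S$ and $T$ be simple and let $i\ge0$. Then $e(T)=i$ and $h(T)\cong S$ if and only if*
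$$\operatorname{Ext}^i(IT,S)\ne0\quad\text{and}\quad\operatorname{Ext}^i(T,PS)\ne0 .$$

The condition says that $PS$ is the term of degree $i$ in the minimal projective resolution of $IT$, and $IT$ is the term of degree $i$ in the minimal injective coresolution of $PS$.

*Proof.* Suppose $e(T)=i$ and $h(T)\cong S$. By the proof of (b), we have $S\cong\operatorname{top}\Omega^iIT$, and either $\Sigma^iPS\cong IT$ or $\Omega^iT\cong PS$. Both groups are then nonzero by (F3).

Conversely, suppose both groups are nonzero. Then $e(T)\ge i$ and $e^*(S)\ge i$. By (F3), $\operatorname{top}\Omega^iIT\cong S$ and $\operatorname{soc}\Sigma^iPS\cong T$.

If $i$ is odd, Proposition 3 gives $\Sigma^iS\cong IT$.

If $i$ is even, there is a surjection $PS\to X_i$ between uniserial modules of injective dimension at least $i$. Applying the dual of Lemma 1 exactly $i$ times gives a surjection $\Sigma^iPS\to\Sigma^iX_i\cong IT$. The module $\Sigma^iPS$ also embeds in $IT$, because its socle is $T$. Comparing lengths gives $\Sigma^iPS\cong IT$.

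In both cases $e^*(S)=i$ and $h^*(S)\cong T$. Now apply (b). ∎
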